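\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rank}}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Morse inequalities for generic semi-Riemannian metrics]{Morse inequalities for the geodesics\\ of generic semi-Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the geodesics of an indefinite metric on a product manifold with a spacelike and a timelike factor, assuming no symmetry, no convexity and no bound on the derivatives of the metric. Under a $C^0$ growth condition, which is void for compact manifolds, we prove that along every increasing one-parameter family of metrics the Morse inequalities hold for almost every parameter and almost every pair of endpoints. They hold therefore for generic metrics of any signature, and for almost every value of the speed of light in a spatially compact globally hyperbolic spacetime that expands slowly enough. Examples show that exceptional parameters do occur, and that the growth exponent is optimal. On compact products, under a mild condition on the fundamental groups, a $C^\infty$-generic metric has infinitely many closed spacelike geodesics and infinitely many closed timelike geodesics.
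\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The relation between the geodesics of a complete Riemannian manifold and the topology of its loop spaces is one of the oldest successes of the calculus of variations in the large. Any two points are joined by a geodesic. If they are not conjugate, the number of geodesics of each index is bounded below by a Betti number of the loop space \cite{Mil}, and it follows that there are infinitely many geodesics unless the manifold is contractible \cite{Ser}. Moreover, a generic metric on a compact simply connected manifold has infinitely many closed geodesics \cite{Rad}. For indefinite metrics the picture is very different: de Sitter spacetime is not geodesically connected, and there are compact Lorentzian manifolds with no closed geodesic \cite{ABZ} (see also \cite{AC}).

There are three obstacles to a Morse theory for the semi-Riemannian action functional. Its critical points may be degenerate, their Morse index is infinite, and the Palais--Smale condition is not available. The first one was removed, for generic metrics, by Biliotti, Javaloyes and Piccione \cite{BJP,BJP2}. Their motivation was the Morse complex of Abbondandolo and Majer \cite{AM}, which deals with the second one. The third obstacle has so far been avoided by hypotheses. One may restrict to causal geodesics, as in Uhlenbeck's theory \cite{Uhl}. One may assume symmetry, in the form of Killing fields \cite{CFS,GPS} or of a warped product structure \cite{FS}. Or one may impose conditions on the derivatives of the metric that keep the geodesics in a bounded interval of time \cite{BFM,ABFM,AM}. The situation for closed geodesics is similar. There are theorems giving one timelike geodesic \cite{Tip}, or one spacelike geodesic for certain Lorentzian metrics of splitting type \cite{AS}, while the Gromoll--Meyer theorem of \cite{BMP} needs a timelike Killing field.

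The purpose of this paper is to show that the third obstacle, like the first, is absent for generic metrics. We consider metrics on a product $M_1\times M_2$ for which the first factor is spacelike and the second is timelike. The dimensions are arbitrary, and the factors need not be orthogonal. In the compact case nothing else is assumed, so these metrics form a $C^0$-open set. In the noncompact case we add a growth condition on the metric itself, and we speak of metrics of \emph{saddle type}. The Morse inequalities in question state that the number of geodesics of relative index $d\in\Z$ between two points is at least
\[
\sum_{i-j=d}\dim H_i(\Omega M_1)\cdot\dim H_j(\Omega M_2).
\]
We prove the following.
\begin{itemize}
\item Along any increasing family $g_s$ of metrics of saddle type, the Morse inequalities hold for almost every $s$ and almost every pair of points (Theorem~\ref{thm:main} and Corollary~\ref{cor:ae}). In particular almost all pairs are joined by a geodesic, and by infinitely many if the manifold is not contractible.
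\item The same is true for a generic metric of saddle type (Theorem~\ref{thm:generic}).
\item Let $g^t-\beta\,\dd t^2$ be a Lorentzian metric on $\Sigma\times\R$, with $\Sigma$ compact, $\inf\beta>0$, and $g^t\le A(|t|)^2g^0$ for a nondecreasing function $A$ with $\int^\infty\dd t/A=\infty$. Then the conclusion holds for $g^t-c^2\beta\,\dd t^2$, for almost every $c>0$ (Corollary~\ref{cor:gh}).
\item If $M_1$ and $M_2$ are compact, and their fundamental groups are finite or contain undistorted infinite cyclic subgroups, then a $C^\infty$-generic metric of saddle type has infinitely many closed geodesics of each of the two non-null causal characters (Theorem~\ref{thm:closed}).
\end{itemize}
To our knowledge, these are the first results of this kind that require neither a symmetry nor a condition on the derivatives of the metric.

The idea of the proof is the following. We replace the action by its restriction $f_N$ to broken geodesics with $N$ pieces, as in \cite{Mil,Uhl,Cha}. The critical points of $f_N$ are true geodesics. The two factors provide two families of curves which link, as in the saddle point theorem \cite{Rab}, and the resulting minimax values are bounded independently of $N$. A bound on the action does not control a curve, since the curve may be very long and nearly lightlike. However, if the metric increases with $s$, then so do the minimax values, and the derivative of the action with respect to $s$ is a \emph{Riemannian} energy. A bounded monotone function has a finite derivative almost everywhere, and this gives the missing estimate. This is Struwe's monotonicity trick \cite{Str}. We apply it along a sequence of approximating problems by means of Fatou's lemma, a device used for instance in \cite{CZ}, and in a homological form that counts multiplicities and indices.

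The results have three limitations. First, the exceptional parameters cannot be eliminated: we give a globally hyperbolic metric on $\R^3$, uniformly comparable to the Minkowski metric, which is not geodesically connected. Second, some growth condition is needed, since the conclusion fails for every $c$ when $A$ grows like a power with exponent greater than $1$. Third, we obtain the lower bounds stated above, but not the full Morse relations, which are proved in \cite{AM} under the hypotheses of that paper.

The material is organized as follows. Section~\ref{sec:prel} contains a deformation lemma, the definition of the index and the finite dimensional model of the action. In Section~\ref{sec:abstract} we prove an abstract result for sequences of monotone families of functions. It is applied to geodesics with fixed endpoints in Section~\ref{sec:fixed}, where we discuss in turn increasing families, generic metrics, orthogonally split and globally hyperbolic metrics, and the two counterexamples. Closed geodesics are treated in Section~\ref{sec:closed}, and some open problems are collected in Section~\ref{sec:final}.

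\section{Notations and Preliminaries}\label{sec:prel}

All manifolds and tensors are of class $C^\infty$, and $M$, $M_1$, $M_2$ denote connected manifolds of positive dimension. Homology is taken with coefficients in a field $\F$. A set is \emph{generic} if it contains a countable intersection of dense open sets. In any signature, a vector $v$ is called spacelike if $g(v,v)>0$ and timelike if $g(v,v)<0$. Geodesics are affinely parameterized by $[0,1]$, or by $\R/\Z$ if they are closed, and the \emph{action} of a curve $\gamma$ is $\frac12\int_0^1g(\dot\gamma,\dot\gamma)\,\dd\tau$.

\subsection{Topological preliminaries}\label{sub:top}
Let $X$ be an oriented $n$-manifold and let $Z'\subset Z$ be compact subsets. By the duality isomorphism
\[
H_k(X\setminus Z',X\setminus Z)\cong\check H^{n-k}(Z,Z')
\]
(see \cite[\S VI.8]{Bre}), a class $\zeta\in H_{n-k}(Z,Z')$ defines an \emph{intersection number} $u\cdot\zeta\in\F$ for every $u\in H_k(U,U')$, whenever $U\subset X\setminus Z'$ and $U'\subset U\setminus Z$. We set $u\cdot\zeta=0$ if the degrees are not complementary. This number is natural with respect to inclusions. It does not change if the two relative cycles are deformed in such a way that the track of each one misses the track of the boundary of the other.

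If $D$ is a compact oriented manifold with boundary and $\alpha\in H^*(D)$, we write $\alpha^\vee\in H_*(D,\partial D)$ for the dual class. If $D_1\times D_2\subset X$ has codimension zero, and $a$, $a'$ are homology classes of the interiors of $D_1$, $D_2$, then for $\alpha\in H^*(D_1)$ and $\alpha'\in H^*(D_2)$ one has
\begin{equation}\label{eq:int}
(a\times\alpha'^\vee)\cdot(\alpha^\vee\times a')=\pm\langle\alpha,a\rangle\langle\alpha',a'\rangle .
\end{equation}

For a smooth function $f$ on $X$ put $X^a=\{f<a\}$. Let $S$ be a nondegenerate critical point, or a nondegenerate critical circle in the sense of Bott. We denote by $\mu_k(S)$ the $k$-th Betti number of its negative disc bundle relative to the boundary. For a point, $\mu_k(S)$ is $1$ if $k$ is the Morse index and $0$ otherwise. For a circle, $\sum_k\mu_k(S)\le2$.

\begin{lem}\label{lem:local}
Let $C\subset X$ be compact and $c\in\R$. Assume that the critical points of $f$ in $C\cap f^{-1}(c)$ lie on nondegenerate critical points or circles $S_1,\dots,S_m\subset f^{-1}(c)$, where $m\ge0$. Then, for all small $\varepsilon,\varepsilon'>0$, there is an open set $Y'$ with $X^{c-\varepsilon}\subset Y'\subset X^{c+\varepsilon'}$ and
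\[
\dim H_k(Y',X^{c-\varepsilon})=\sum_i\mu_k(S_i)\quad\text{for all }k,
\]
and there is a flow on $X$, along which $f$ does not increase, whose time one map sends $Y=X^{c-\varepsilon}\cup(C\cap X^{c+\varepsilon'})$ into $Y'$.
\end{lem}

\begin{proof}
By the Morse--Bott lemma, the $S_i$ have disjoint neighborhoods of the form $\{|w^-|<r,\ |w^+|<r\}$ in their normal bundles, on which $f=c-|w^-|^2+|w^+|^2$. Let $U$ be their union, and put $Y'=X^{c-\varepsilon}\cup(U\cap X^{c+\varepsilon'})$. For $\varepsilon<r^2$, the homology of $(Y',X^{c-\varepsilon})$ is computed by excision and by retracting $w^+$ to $0$.

Let $\psi_t$ be the flow of $-\chi\nabla f$, where $\chi\ge0$ has compact support and equals $1$ near $C$. We claim that there is $\delta>0$ such that every $z\in C$ with $|f(z)-c|\le\delta$ satisfies $\psi_1(z)\in U$ or $f(\psi_1(z))<c-\delta$. Otherwise, passing to a limit, we would find $z\in C$ with $f(z)=f(\psi_1(z))=c$ and $\psi_1(z)\notin U$. But such a point is critical, so $\psi_1(z)=z\in U$. Now take $\varepsilon,\varepsilon'<\delta$.
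\end{proof}

\subsection{Geometric preliminaries}\label{sub:geo}
Let $g$ be a metric of index $\nu$ on $M$. A geodesic $\gamma:[0,1]\to M$ is \emph{nondegenerate} if no nonzero Jacobi field vanishes at both ends. Two points are \emph{nonconjugate} if all the geodesics joining them are nondegenerate. A nonconstant closed geodesic is nondegenerate if its only periodic Jacobi fields are the constant multiples of $\dot\gamma$.

Given $\gamma:[0,1]\to M$ and a partition of $[0,1]$ with $m$ interior points, let $\mathcal J$ be the space of continuous fields along $\gamma$ that vanish at $0$ and $1$ and are Jacobi on each subinterval. Let $I$ be the index form of $\gamma$.

\begin{lem}\label{lem:index}
For all sufficiently fine partitions, the kernel of $I|_{\mathcal J}$ consists of the Jacobi fields vanishing at both ends, and the integer
\[
\ind(\gamma)=\operatorname{index}(I|_{\mathcal J})-m\nu
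\]
does not depend on the partition. The fineness required is uniform for geodesics of bounded speed in a compact set, and for metrics in a compact family.
\end{lem}

\begin{proof}
If the partition is fine, the values of a field of $\mathcal J$ at the interior points are arbitrary and determine the field. Integration by parts shows that $I(J,J')$ is the sum of the products of the jumps of the derivative of $J$ with the values of $J'$, up to sign. This gives the statement about the kernel.

Now insert a new point, dividing a subinterval into pieces of lengths $\delta_1$ and $\delta_2$. The new space is the $I$-orthogonal sum of $\mathcal J$ and of the space of its fields supported in that subinterval. On the latter, in terms of the value $w$ at the new point,
\[
I=(\delta_1^{-1}+\delta_2^{-1})\,g(w,w)+O(\delta_1+\delta_2)|w|^2 .
\]
This form is nondegenerate of index $\nu$. The conclusion follows, since any two partitions have a common refinement.
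\end{proof}

We call $\ind(\gamma)\in\Z$ the \emph{index} of $\gamma$. It is a relative Morse index. It is the usual index when $\nu=0$, and it equals $\ind(\gamma_1)-\ind(\gamma_2)$ for a nondegenerate geodesic $(\gamma_1,\gamma_2)$ of a direct product of a positive and a negative definite metric. By the implicit function theorem, a nondegenerate geodesic persists under small changes of the metric and of the endpoints, and its index does not change.

A smooth family $g_s$ of metrics of index $\nu$, defined for $s$ in an open interval, will be called \emph{increasing} if there is a complete Riemannian metric $h$ such that $\partial_sg_s\ge h$ for all $s$. Consider such a family, defined near $[0,1]$, and fix an auxiliary complete Riemannian metric $g_{\mathrm R}$. By the inverse function theorem there is a neighborhood $\mathcal O$ of the diagonal of $M\times M$ with the following properties. For $(z,z')\in\mathcal O$ and $s\in[0,1]$ there is a short $g_s$-geodesic from $z$ to $z'$. It depends smoothly on $(s,z,z')$, it is constant if $z=z'$, and its $h$-length is at most $2d_h(z,z')$. Moreover, $z$ and $z'$ are joined by a unique minimal $g_{\mathrm R}$-geodesic, depending smoothly on them. Let $\sigma_s(z,z')$ be the action of the short $g_s$-geodesic.

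For $N$ even, let $X_N$ be the manifold of the sequences $z=(z_0,\dots,z_N)$ with $(z_k,z_{k+1})\in\mathcal O$ for all $k$ and with one of two boundary conditions. In the \emph{fixed endpoint case}, $z_0=p$ and $z_N=q$. In the \emph{periodic case}, $z_0=z_N$, and we then assume that $M$ is compact. Parallel transport for $g_{\mathrm R}$ identifies all the spaces $T_{z_k}M$ with $T_{z_0}M$. Hence $X_N$ is orientable in both cases; in the second we use that $N$ is even. Define
\[
f_{N,s}(z)=N\sum_{k=0}^{N-1}\sigma_s(z_k,z_{k+1}),\qquad \mathcal H_N(z)=\frac N2\sum_{k=0}^{N-1}d_h(z_k,z_{k+1})^2 .
\]
Thus $f_{N,s}(z)$ is the action of the broken $g_s$-geodesic that passes through $z_k$ at time $k/N$.

\begin{lem}\label{lem:model}
The following statements hold.
\begin{itemize}
\item[(a)] $\partial_sf_{N,s}\ge\mathcal H_N$.
\item[(b)] A point $z$ is critical for $f_{N,s}$ if and only if its broken geodesic is a geodesic.
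\item[(c)] Given $T$, for all large $N$ the set $\{\mathcal H_N\le T\}$ is compact. If a critical point in this set corresponds to a nondegenerate geodesic $\gamma$, then it is nondegenerate of index $(N-1)\nu+\ind(\gamma)$ in the fixed endpoint case. In the periodic case it lies on a nondegenerate critical circle, which corresponds to the translates of $\gamma$.
\item[(d)] Given $R$, for all large $N$ every sequence with the given boundary conditions and with $\frac N2\sum d_{g_{\mathrm R}}(z_k,z_{k+1})^2\le R$ belongs to $X_N$. Uniformly on these sequences and in $s$,
\[
f_{N,s}(z)=\frac N2\sum_kg_s(v_k,v_k)+O(N^{-1/2}),
\]
where $v_k$ is the initial velocity of the minimal $g_{\mathrm R}$-geodesic from $z_k$ to $z_{k+1}$.
\end{itemize}
\end{lem}

\begin{proof}
The short geodesic $\gamma$ is a critical point of the action with fixed endpoints. Therefore $\partial_s\sigma_s=\frac12\int(\partial_sg_s)(\dot\gamma,\dot\gamma)\,\dd\tau\ge\frac12d_h(z,z')^2$, which is (a). Statement (b) is the first variation formula.

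A sequence with $\mathcal H_N\le T$ stays within $h$-distance $\sqrt{2T}$ of $z_0$, and its steps are at most $\sqrt{2T/N}$. Since $h$ is complete, for large $N$ these sequences form a compact subset of $X_N$. The geodesic $\gamma$ of a critical point in this set has $h$-length at most $2\sqrt{2T}$, so it lies in a fixed compact set. There the geodesic equation gives $\big|\frac{\dd}{\dd\tau}\log|\dot\gamma|_h\big|\le\mathrm{const}\cdot|\dot\gamma|_h$. Hence the speed of $\gamma$ is bounded in terms of $T$ only. For large $N$ the partition is therefore as fine as we wish for $\gamma$, and also for its translates if $\gamma$ is closed. The Hessian of $f_{N,s}$ is the index form restricted to broken Jacobi fields, as in \cite[\S16]{Mil}. Now (c) follows from Lemma~\ref{lem:index} and from the periodic version of its statement about the kernel, which has the same proof.

Finally, the sequences in (d) stay in a compact set and have steps $O(N^{-1/2})$. On a compact set $2\sigma_s(z_k,z_{k+1})=g_s(v_k,v_k)+O(|v_k|^3)$, and $N\sum|v_k|^3=O(N^{-1/2})$.
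\end{proof}

\section{An abstract existence result}\label{sec:abstract}

Let $f_s$, $s\in[0,1]$, be a smooth family of functions on an oriented manifold $X$, nondecreasing in $s$, and write $X_s^a=\{f_s<a\}$. These sets grow with $a$ and shrink with $s$. No compactness condition is imposed on $f_s$.

\begin{defin}\label{def:link}
A \emph{linking of rank $b$ between the levels $\lambda_-<\lambda_+$} consists of compact sets $Z'\subset Z\subset X$ and homogeneous classes
\[
\zeta_1,\dots,\zeta_b\in H_*(Z,Z'),\qquad u_1,\dots,u_b\in H_*(X_1^{\lambda_+},X_1^{\lambda_-}),
\]
such that $f_0\ge\lambda_-+1$ on $Z$, $f_0\ge\lambda_+$ on $Z'$, and the matrix $(u_i\cdot\zeta_j)$ is invertible. The degrees complementary to those of the $\zeta_j$ are the \emph{degrees of the linking}.
\end{defin}

\begin{prop}\label{prop:abstract}
For $N$ in an infinite set of integers, let $f_{N,s}$ be a smooth family of functions on an oriented manifold $X_N$, and let $\mathcal H_N\ge0$ be a continuous function with $\partial_sf_{N,s}\ge\mathcal H_N$. Assume that:
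\begin{itemize}
\item[(i)] for each $T$, the set $\{\mathcal H_N\le T\}$ is compact for all large $N$;
\item[(ii)] each family has a linking of rank $b\ge1$, with set of degrees $\mathcal D_N$, between levels $\lambda_\pm$ that do not depend on $N$.
\end{itemize}
Then for almost every $s\in(0,1)$ there are a number $T$ and infinitely many $N$ with the following properties. The function $f_{N,s}$ has a critical point in
\[
\{\mathcal H_N\le T\}\cap f_{N,s}^{-1}([\lambda_-,\lambda_+]).
\]
If all its critical points in this set lie on nondegenerate critical points or circles $S_1,\dots,S_m$, then
\begin{equation}\label{eq:count}
\sum_{i=1}^m\sum_{k\in\mathcal D_N}\mu_k(S_i)\ge b .
\end{equation}
\end{prop}

\begin{proof}
Fix $N$ for the moment and omit it from the notation. For $a\in[\lambda_-,\lambda_+]$ and $s\in[0,1]$, the set $X_s^a$ misses $Z'$ and the set $X_s^{\lambda_-}$ misses $Z$. Intersection with the classes $\zeta_j$ therefore defines a linear map
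\[
\Pi_{s,a}:H_*(X_s^a,X_s^{\lambda_-})\longrightarrow\F^b,
\]
which vanishes in the degrees outside $\mathcal D$. By naturality, its rank is nondecreasing in $a$ and nonincreasing in $s$. The rank is $0$ if $a\le\lambda_-+1$. It is $b$ for some $a<\lambda_+$, because the $u_i$ are carried by compact sets. Hence the numbers
\[
c_j(s)=\inf\{a:\rk\Pi_{s,a}\ge j\},\qquad j=1,\dots,b,
\]
belong to $[\lambda_-+1,\lambda_+)$ and are nondecreasing in $s$.

These functions are differentiable almost everywhere, and $\int_0^1\sum_jc_j'(s)\,\dd s\le b(\lambda_+-\lambda_-)$ for every $N$. By Fatou's lemma, for almost every $s$ there are $T_0>0$ and infinitely many $N$ such that $c_j'(s)$ exists and is less than $T_0$ for all $j$. Fix such an $s$ and put $T=T_0+1$. Fix one of these $N$, so large that $C=\{\mathcal H\le T\}$ is compact.

Let $c$ be one of the values $c_j(s)$, and let $j_1\le j\le j_2$ be the indices for which $c_j(s)=c$. For small $\varepsilon>0$ we have
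\begin{equation}\label{eq:jump}
\rk\Pi_{s+\varepsilon,\,c+T_0\varepsilon}\ge j_2,\qquad \rk\Pi_{s,\,c-\varepsilon}\le j_1-1 .
\end{equation}
If $f_{s+\varepsilon}(z)<c+T_0\varepsilon$ and $f_s(z)\ge c-\varepsilon$, then
\[
\varepsilon\,\mathcal H(z)\le f_{s+\varepsilon}(z)-f_s(z)<T\varepsilon ,
\]
so that $z\in C$. In other words,
\[
X_{s+\varepsilon}^{c+T_0\varepsilon}\subset Y:=X_s^{c-\varepsilon}\cup\big(C\cap X_s^{c+T_0\varepsilon}\big).
\]

Suppose that the critical points of $f_s$ in $C\cap f_s^{-1}(c)$ lie on nondegenerate points or circles, possibly none. Apply Lemma~\ref{lem:local} to $f_s$, with $\varepsilon'=T_0\varepsilon$. Its flow preserves $X_s^{c+T_0\varepsilon}$ and $X_s^{\lambda_-}$, so it preserves the intersection numbers. Hence the image of $\Pi_{s+\varepsilon,c+T_0\varepsilon}$ is contained in the image of $H_*(Y',X_s^{\lambda_-})$ under intersection with the $\zeta_j$. The exact sequence
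\[
H_k(X_s^{c-\varepsilon},X_s^{\lambda_-})\longrightarrow H_k(Y',X_s^{\lambda_-})\longrightarrow H_k(Y',X_s^{c-\varepsilon})
\]
shows that the dimension of the latter image is at most
\[
\rk\Pi_{s,c-\varepsilon}+\sum_{S_i\subset f_s^{-1}(c)}\ \sum_{k\in\mathcal D}\mu_k(S_i).
\]
By \eqref{eq:jump}, the double sum is at least $j_2-j_1+1$. In particular $C\cap f_s^{-1}(c)$ must contain a critical point. Adding over the distinct values $c$, we obtain \eqref{eq:count}.
\end{proof}

\section{Geodesics with fixed endpoints}\label{sec:fixed}

\subsection{Metrics of saddle type}
Let $M=M_1\times M_2$. Fix complete Riemannian metrics $h_1$, $h_2$ on the factors, with distances $d_1$, $d_2$, and let $\rho_i$ be the distance from a base point of $M_i$. We write $v=(v_1,v_2)$ for tangent vectors and $|v_i|$ for the $h_i$-norm. Call a function $A:[0,\infty)\to(0,\infty)$ \emph{admissible} if it is continuous and nondecreasing, and $\int_0^\infty\dd\rho/A(\rho)=\infty$.

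\begin{defin}\label{def:saddle}
A symmetric tensor $g$ on $M$ is a \emph{metric of saddle type} if, for all compact sets $B_1\subset M_1$ and $B_2\subset M_2$, there are $\epsilon>0$ and admissible functions $A$, $A'$ such that
\begin{align}
g_{(x,y)}(v,v)&\le A(\rho_2(y))^2|v_1|^2-\epsilon|v_2|^2&&\text{for }(x,y)\in B_1\times M_2,\label{eq:upper}\\
g_{(x,y)}(v,v)&\ge\epsilon|v_1|^2-A'(\rho_1(x))^2|v_2|^2&&\text{for }(x,y)\in M_1\times B_2.\label{eq:lower}
\end{align}
\end{defin}

The condition does not depend on the base points. It implies that $g$ is positive definite on $TM_1$ and negative definite on $TM_2$, so that $g$ is a semi-Riemannian metric of index $\nu=\dim M_2$. If $M$ is compact, the converse holds, with $A$ and $A'$ constant: the mixed terms are absorbed by Young's inequality.

For $p=(p_1,p_2)$ and $q=(q_1,q_2)$, let $\Omega_i$ be the space of continuous paths from $p_i$ to $q_i$ in $M_i$. Its homotopy type does not depend on the endpoints. For $d\in\Z$ set
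\[
b_d=\sum_{i-j=d}\dim H_i(\Omega_1)\cdot\dim H_j(\Omega_2)\ \in\ \{0,1,2,\dots,\infty\}.
\]
We say that $g$ \emph{satisfies the Morse inequalities at $(p,q)$} if, for every field and every $d$, there are at least $b_d$ nondegenerate geodesics of index $d$ from $p$ to $q$. Only the characteristic of the field matters, so these are countably many conditions. Since $b_0\ge1$, they imply that $p$ and $q$ are joined by a geodesic. If $M$ is not contractible, then by Serre's theorem \cite{Ser} one of the $\Omega_i$ has infinite dimensional homology over some field. In that case the inequalities imply that $p$ and $q$ are joined by infinitely many geodesics.

\subsection{Morse inequalities along increasing families}

\begin{teo}\label{thm:main}
Let $g_s$ be an increasing family of metrics of saddle type on $M_1\times M_2$, and let $p,q$ be any two points. Then, for almost every $s$:
\begin{itemize}
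\item[(a)] $p$ and $q$ are joined by a $g_s$-geodesic;
\item[(b)] if $p$ and $q$ are nonconjugate for $g_s$, then $g_s$ satisfies the Morse inequalities at $(p,q)$.
\end{itemize}
\end{teo}

\begin{proof}
It suffices to consider a compact interval of parameters, which we rescale to $[0,1]$. We use the model of Subsection~\ref{sub:geo} with $g_{\mathrm R}=h_1\oplus h_2$, and we take $p_i$ as base point of $M_i$. Fix the field, the index $d$, and a positive integer $b\le b_d$. We will construct, for all large even $N$, a linking of rank $b$ whose only degree is $(N-1)\nu+d$, between levels that do not depend on $N$.

\smallskip\noindent\emph{Step 1: the homology classes.}
Choose finitely many linearly independent homogeneous classes $a_i\in H_*(\Omega_1)$ and $a'_j\in H_*(\Omega_2)$, and a set $\mathcal P$ of $b$ pairs $(i,j)$ with $\deg a_i-\deg a'_j=d$. Choose homogeneous cohomology classes with $\langle\alpha_i,a_k\rangle=\delta_{ik}$ and $\langle\alpha'_j,a'_l\rangle=\delta_{jl}$. The $a_i$ and the $a'_j$ come from compact polyhedra $K_1$ and $K_2$, by means of continuous maps
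\[
K_1\ni w\longmapsto\xi_w\in\Omega_1,\qquad K_2\ni w\longmapsto\eta_w\in\Omega_2 .
\]
We keep the same names for the corresponding classes in $H_*(K_1)$ and $H_*(K_2)$. Approximating by broken geodesics, we may assume that all the paths $\xi_w$ and $\eta_w$ are $V$-Lipschitz, for some $V$. They lie in the closed balls $B_i=\{\rho_i\le V\}$. Choose $\epsilon$, $A$, $A'$ so that $g_1$ satisfies \eqref{eq:upper} and $g_0$ satisfies \eqref{eq:lower} for these balls.

For a sequence $x=(x_0,\dots,x_N)$ from $p_i$ to $q_i$ in $M_i$, put $e_i(x)=\frac N2\sum d_i(x_k,x_{k+1})^2$. Let $R$ be a large number, to be fixed in Step~3. For large $N$, the function $e_i$ is smooth near $\{e_i\le R+1\}$. Choose a common regular value $R_N\in[R,R+1]$ of $e_1$ and $e_2$, and set
\[
D_i=\{e_i\le R_N\}.
\]
This is a compact manifold with boundary, orientable for the same reason as $X_N$, and $\dim D_2=(N-1)\nu$. Joining consecutive points by minimal geodesics gives maps $D_i\to\Omega_i$. We use them to regard $\alpha_i$ and $\alpha'_j$ as cohomology classes of $D_1$ and $D_2$.

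\smallskip\noindent\emph{Step 2: two families of curves.}
For $y\in D_2$ put $A_k=A(\rho_2(y_k))$, and define weights and times by
\[
\omega_k=\frac{A_k^{-2}}{\sum_{l=0}^{N-1}A_l^{-2}},\qquad \tau_k^\theta=\sum_{l<k}\Big(\frac{1-\theta}N+\theta\,\omega_l\Big),\qquad\theta\in[0,1].
\]
Then $\tau_0^\theta=0$ and $\tau^\theta_N=1$. Define
\[
\Phi_-^\theta:K_1\times D_2\longrightarrow X_N,\qquad \Phi_-^\theta(w,y)=\big(\xi_w(\tau_k^\theta),\,y_k\big)_{k=0,\dots,N}.
\]
For $\theta=1$ the path $\xi_w$ is run slowly where $A$ is large. Exchanging the factors, and using $\eta$ and $A'$, we define in the same way $\Phi_+^\theta:D_1\times K_2\to X_N$. For fixed $R$ the weights are $O(1/N)$. Hence Lemma~\ref{lem:model}(d) applies to all these sequences, and the maps do take values in $X_N$ for large $N$.

We claim that there is a constant $C_0$, independent of $R$ and $N$, such that for fixed $R$ and $N\to\infty$
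\begin{equation}\label{eq:est}
\begin{aligned}
f_{N,1}\big(\Phi_-^1(w,y)\big)&\le C_0-\tfrac\epsilon2\,e_2(y)+o(1),\\
f_{N,0}\big(\Phi_+^1(x,w)\big)&\ge -C_0+\tfrac\epsilon2\,e_1(x)-o(1),
\end{aligned}
\end{equation}
uniformly in $w$, $x$, $y$. By symmetry it is enough to prove the first inequality. Put $\kappa=\frac1N\sum_{k<N}A_k^{-2}$. The $k$-th step in $M_1$ has length at most $V\omega_k$. Hence \eqref{eq:upper} and Lemma~\ref{lem:model}(d) give
\begin{equation}\label{eq:est1}
f_{N,1}\big(\Phi_-^1(w,y)\big)\le\frac N2\sum_kA_k^2V^2\omega_k^2-\epsilon\,e_2(y)+o(1)=\frac{V^2}{2\kappa}-\epsilon\,e_2(y)+o(1).
\end{equation}
Let $r=\max_k\rho_2(y_k)$. Since $\rho_2(y_0)=0$ and $A$ is nondecreasing, and by the Cauchy--Schwarz inequality,
\[
\int_0^r\frac{\dd\rho}{A(\rho)}\le\sum_k\frac{d_2(y_k,y_{k+1})}{A_k}\le\sqrt{2\kappa\,e_2(y)} .
\]
Since $A$ is admissible, there is $r_0$ with $\big(\int_0^{r_0}\dd\rho/A\big)^2\ge2V^2/\epsilon$. If $r\ge r_0$, we obtain $V^2/(2\kappa)\le\frac\epsilon2e_2(y)$. If $r\le r_0$, then $V^2/(2\kappa)\le\frac12V^2A(r_0)^2$. In both cases \eqref{eq:est1} implies the claim.

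\smallskip\noindent\emph{Step 3: the linking.}
Fix $R$ so large that
\[
\frac\epsilon2R\ge2C_0+4,\qquad R>\frac{V^2}2\max\Big\{\frac{A(V)^2}{A(0)^2},\frac{A'(V)^2}{A'(0)^2}\Big\},
\]
and put $\lambda_+=C_0+1$, $\lambda_-=-C_0-2$. Let $Z=\Phi_+^1(D_1\times K_2)$ and $Z'=\Phi^1_+(\partial D_1\times K_2)$. For $(i,j)\in\mathcal P$ define
\[
u_{ij}=(\Phi_-^1)_*(a_i\times\alpha_j'^\vee),\qquad\zeta_{ij}=(\Phi_+^1)_*(\alpha_i^\vee\times a'_j).
\]
By \eqref{eq:est}, for large $N$ all the conditions on the levels in Definition~\ref{def:link} are satisfied. The degree of $u_{ij}$ is $(N-1)\nu+d$, and that of $\zeta_{ij}$ is complementary to it.

To compute the intersection numbers we deform $\theta$ to $0$. Suppose that $\Phi_-^\theta(w,y)=\Phi_+^{\theta'}(x,w')$ for some $\theta,\theta'\in[0,1]$. Then the points of $y$ lie on the path $\eta_{w'}$, so $\rho_2(y_k)\le V$, and all the increments of $\tau_k^\theta$ are at most $A(V)^2/(NA(0)^2)$. These increments add up to $1$, and $x_k=\xi_w(\tau_k^\theta)$. Hence
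\[
e_1(x)\le\frac{V^2}2\cdot\frac{A(V)^2}{A(0)^2}<R .
\]
In the same way $e_2(y)<R$. So the track of each family misses the track of the boundary of the other, and we may take $\theta=0$. In that case we are in the situation of \eqref{eq:int}. For large $N$, the broken geodesics through the points $\xi_w(k/N)$ form a family homotopic to $\xi$, and the same holds for $\eta$. Therefore $u_{ij}\cdot\zeta_{kl}=\pm\delta_{ik}\delta_{jl}$, and we have a linking of rank $b$.

\smallskip\noindent\emph{Step 4: conclusion.}
By Lemma~\ref{lem:model}(a) and (c), Proposition~\ref{prop:abstract} applies. For almost every $s$ it provides a number $T$ and infinitely many $N$. Take one such $N$, large enough for Lemma~\ref{lem:model}(c) to hold with this $T$. Then $f_{N,s}$ has a critical point, which is a $g_s$-geodesic from $p$ to $q$. With $d=0$ and $b=1$ this proves (a).

If $p$ and $q$ are nonconjugate, all the critical points in $\{\mathcal H_N\le T\}$ are nondegenerate. By \eqref{eq:count}, at least $b$ of them have index $(N-1)\nu+d$. They correspond to $b$ distinct geodesics of index $d$. There are only countably many choices of the characteristic, of $d$ and of $b$, and (b) follows.
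\end{proof}

\begin{rem}
The hypotheses pass to the universal covering. Hence the theorem holds separately in each homotopy class of paths from $p$ to $q$, with the Betti numbers of the corresponding components of $\Omega_1$ and $\Omega_2$.
\end{rem}

\begin{cor}\label{cor:ae}
Let $g_s$ be an increasing family of metrics of saddle type. For almost every $s$, the metric $g_s$ satisfies the Morse inequalities at almost every pair $(p,q)$. For each fixed $p$ and almost every $s$, it satisfies them at $(p,q)$ for almost every $q$.
\end{cor}

\begin{proof}
The set of the triples $(s,p,q)$ for which the Morse inequalities hold is a countable intersection of open sets. The set of the triples for which $p$ and $q$ are conjugate is $\sigma$-compact. For fixed $s$ and $p$, the points conjugate to $p$ are the critical values of the exponential map, and they form a null set by Sard's theorem. Both statements now follow from Theorem~\ref{thm:main}(b) and Fubini's theorem.
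\end{proof}

\subsection{Genericity of the Morse inequalities}
To speak of generic metrics on a noncompact manifold, we use the $C^\infty$ analogue of the Whitney type spaces of \cite{BJP}. Let $\mathcal E$ be a Fr\'echet space of symmetric tensors on $M$ such that:
\begin{itemize}
\item convergence in $\mathcal E$ implies $C^\infty$-convergence on compact sets;
\item $\mathcal E$ contains all the symmetric tensors with compact support;
\item $\mathcal E$ contains a complete Riemannian metric $h$.
\end{itemize}
Let $\mathcal A$ be an open subset of $\mathcal E$ consisting of metrics of saddle type.

If $M$ is compact, one takes for $\mathcal E$ the space of all symmetric tensors, and for $\mathcal A$ the set
\[
\mathcal S(M_1,M_2)=\big\{g:\ g>0\text{ on }TM_1,\ g<0\text{ on }TM_2\big\}.
\]
In general one can take the tensors all of whose covariant derivatives are bounded with respect to $h_1\oplus h_2$. The set $\mathcal A$ can then be defined by asking that the two inequalities above hold uniformly.

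\begin{teo}\label{thm:generic}
A generic $g\in\mathcal A$ satisfies the Morse inequalities at almost every pair of points. Given distinct points $p$ and $q$, a generic $g\in\mathcal A$ satisfies the Morse inequalities at $(p,q)$.
\end{teo}

\begin{proof}
Fix the field, $d$, and an integer $b\le b_d$. Let $\mathcal G\subset\mathcal A\times M\times M$ be the open set of the triples $(g,p,q)$ with at least $b$ nondegenerate geodesics of index $d$. For $g\in\mathcal A$ and $|s|$ small, $g+sh$ is an increasing family in $\mathcal A$.

Fix a probability measure on $M\times M$ with smooth positive density. The measure of the section $\{(p,q):(g,p,q)\in\mathcal G\}$ is a lower semicontinuous function of $g$. By Corollary~\ref{cor:ae} it equals $1$ on a dense set. Hence it equals $1$ on a generic set, and the first statement follows.

For the second statement we must show that $\{g:(g,p,q)\in\mathcal G\}$ is dense. By Corollary~\ref{cor:ae}, there is a dense set of metrics $g$ such that $(g,p,q_n)\in\mathcal G$ for some sequence $q_n\to q$. Choose diffeomorphisms $\psi_n$ with $\psi_n(q)=q_n$, supported in a fixed compact set $K$ not containing $p$, and converging to the identity in $C^\infty$. By the closed graph theorem, the space of tensors supported in $K$, with the $C^\infty$ topology, is continuously included in $\mathcal E$. Hence $\psi_n^*g\to g$ in $\mathcal E$, and $(\psi_n^*g,p,q)\in\mathcal G$ for large $n$.
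\end{proof}

\subsection{Orthogonally split and globally hyperbolic metrics}
When the factors are orthogonal there is a canonical increasing family, and no topology on the space of metrics is needed. Write $g=g^+-g^-$, where $g^+$ and $-g^-$ are the restrictions of $g$ to $TM_1$ and $TM_2$. Both may depend on the point of $M$.

\begin{cor}\label{cor:split}
Let $g^+-g^-$ be an orthogonally split metric of saddle type, and assume that the Riemannian metric $g^++g^-$ is complete. Then, for almost every $c>0$, the metric $g^+-c^2g^-$ satisfies the Morse inequalities at almost every pair of points. Given $p$ and $q$, for almost every $c>0$ they are joined by a geodesic of this metric.
\end{cor}

\begin{proof}
The family $g_s=(1+s)g^+-(1-s)g^-$, $|s|<1$, is increasing and of saddle type. The metric $g_s$ is a positive constant multiple of $g^+-c^2g^-$, with $c^2=(1-s)/(1+s)$. Apply Corollary~\ref{cor:ae} and Theorem~\ref{thm:main}(a).
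\end{proof}

This covers every orthogonally split metric on a compact product. It also covers all the globally hyperbolic metrics considered in \cite[\S4.5]{BJP}. Indeed, their lapse is bounded above and away from zero, and their spatial part is uniformly equivalent to a fixed complete metric.

Recall that every globally hyperbolic spacetime is isometric to a product $\Sigma\times\R$ with a metric $g^t-\beta\,\dd t^2$, where $g^t$ is a family of Riemannian metrics on $\Sigma$ and $\beta$ is a positive function \cite{BS}.

\begin{cor}\label{cor:gh}
Assume that $\Sigma$ is compact, that $\inf\beta>0$, and that $g^t\le A(|t|)^2g^0$ for some admissible function $A$. Then, for almost every $c>0$, almost every pair of points of $\Sigma\times\R$ is joined by at least $\dim H_d(\Omega\Sigma)$ geodesics of index $d$ of the metric $g^t-c^2\beta\,\dd t^2$, for every $d\ge0$. In particular, almost every pair is joined by infinitely many geodesics.
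\end{cor}

\begin{proof}
Take $h_1=g^0$ and $h_2=\dd t^2$. Then \eqref{eq:upper} is the hypothesis, and \eqref{eq:lower} holds by compactness. The metric $g^t+\beta\,\dd t^2$ is complete, because $t$ is a proper Lipschitz function for it. Finally, $\Omega_2$ is contractible and $\Sigma$ is not.
\end{proof}

\subsection{Two counterexamples}
The first example shows that ``almost every $s$'' cannot be replaced by ``every $s$'' in Theorem~\ref{thm:main}, not even under uniform bounds on the metric.

\begin{example}\label{ex:one}
On $\R^3$, with coordinates $(x,z,t)$, put $u=(x+t)/\sqrt2$ and $v=(x-t)/\sqrt2$. Consider
\[
g=\dd x^2+\frac{\dd z^2}W-\dd t^2=2\,\dd u\,\dd v+\frac{\dd z^2}W,
\]
where
\[
W=2+\tanh\big(v\,k(u)\big),\qquad k(u)=\sqrt{1+u^2}.
\]
Since $1<W<3$, this metric is globally hyperbolic and satisfies the hypotheses of Corollary~\ref{cor:split}. We claim that no $g$-geodesic joins the origin to the point $(0,\ell,0)$ if $\ell\ge2\sqrt2\,\pi$.

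Along such a geodesic, $P=\dot z/W$ is a nonzero constant. Set $\mu=P^2/2$ and $Q=\cosh^{-2}(v\,k(u))>0$. The other two geodesic equations are
\[
-\ddot u=\mu\,Q\,k(u),\qquad-\ddot v=\mu\,Q\,k'(u)\,v,
\]
and $u$, $v$ vanish at $\tau=0$ and $\tau=1$. The first equation shows that $u>0$ on $(0,1)$. Suppose that $v$ is not identically zero. Then it has a constant sign between two consecutive zeros $\tau_1<\tau_2$. Let $\bar v=\pm v$ be positive there. Since $k-uk'=1/k>0$,
\[
0<\int_{\tau_1}^{\tau_2}\mu\,Q\,(k-uk')\,\bar v\,\dd\tau=\int_{\tau_1}^{\tau_2}\big(u\ddot{\bar v}-\ddot u\bar v\big)\,\dd\tau=u(\tau_2)\dot{\bar v}(\tau_2)-u(\tau_1)\dot{\bar v}(\tau_1)\le0,
\]
which is absurd. So $v\equiv0$. Then $W=2$, $Q=1$ and $\mu=\ell^2/8$, and $-\ddot u=\mu k(u)>\mu u$. Multiplying by $\sin\pi\tau$ and integrating, we get $\mu<\pi^2$. This proves the claim.

The points are vacuously nonconjugate, so both parts of Theorem~\ref{thm:main} fail at the parameter corresponding to $c=1$. For almost every other value of $c$ the same two points are joined by a geodesic.
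\end{example}

The second example is of a known kind, compare \cite{FS}. It shows that the growth allowed in Definition~\ref{def:saddle} has the optimal exponent.

\begin{example}
On $\R^2$ consider the metric $a(t)^2\dd x^2-c^2\dd t^2$, with $a(t)=(1+t^2)^{\theta/2}$. It is of saddle type if $\theta\le1$. Let $\theta>1$, let $c>0$ be arbitrary, and put $\ell=c\int_0^\infty\dd t/a<\infty$. Causal geodesics from the origin stay in the strip $|x|<\ell$. A unit spacelike geodesic with $|a^2\dot x|=P>1$ oscillates in the region $a(t)\le P$, and
\[
\Big|\frac{\dd x}{\dd t}\Big|=\frac{c}{a\sqrt{1-a^2/P^2}}\ge\frac ca .
\]
Since $\theta>1$, the variation of $x$ in a quarter of an oscillation tends to $\ell$ as $P\to\infty$. A geodesic from the origin that reaches a large height $t_0$ has large $P$. Hence, whenever it is at that height, $|x|$ is either close to $\ell$ or at least approximately $3\ell$. So the origin is not joined to $(2\ell,t_0)$. The same argument applies to all nearby pairs, and the conclusion of Corollary~\ref{cor:split} fails for every $c$.
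\end{example}

\section{Closed geodesics}\label{sec:closed}

In this section $M_1$ and $M_2$ are compact, and $\F=\mathbb Q$. Let $\Lambda_i$ be the free loop space of $M_i$. Let $\beta_i(L)$ be the dimension of the subspace of $H_*(\Lambda_i)$ consisting of the classes carried by families of $L$-Lipschitz loops. It is finite, because such families can be deformed into a fixed compact manifold of broken geodesics. Recall that an element of a finitely generated group generates an \emph{undistorted} infinite cyclic subgroup if the word length of its $k$-th power grows linearly in $k$.

\begin{lem}\label{lem:growth}
If $\pi_1(M_i)$ is trivial, or contains an undistorted infinite cyclic subgroup, then $\liminf_{L\to\infty}\beta_i(L)/L>0$.
\end{lem}

\begin{proof}
In the second case, the positive powers of the generator have distinct stable word lengths. They are therefore pairwise nonconjugate, and $H_0(\Lambda_i)$ already gives the bound. In the first case we use two known results on compact simply connected manifolds. The rational Betti numbers of the free loop space are nonzero along an infinite arithmetic progression \cite{Sul,VS}. Moreover, there is a constant $C$ such that every class of degree $j\ge1$ is carried by $Cj$-Lipschitz loops \cite{Gro}.
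\end{proof}

A closed geodesic is \emph{prime} if it is nonconstant and is not an iterate of another one.

\begin{lem}\label{lem:perturb}
Let $\gamma$ be a prime closed spacelike geodesic of $g$. There are metrics arbitrarily $C^\infty$-close to $g$ for which $\gamma$ is a nondegenerate closed spacelike geodesic.
\end{lem}

\begin{proof}
The self-intersections of $\gamma$ are transverse, hence finite in number. Choose a chart $(r,w)\in\R\times\R^{\dim M-1}$ that meets $\gamma$ in a single arc, given by $w=0$. Let $\chi\ge0$ have compact support in the chart, with $\chi(0)>0$, and consider the metrics $(1+\delta\chi|w|^2)g$. They have the same $1$-jet as $g$ along $\gamma$, so $\gamma$ is a geodesic for all of them. Its index form on periodic $H^1$ fields is $I+\delta I'$, where $I$ is the index form for $g$ and
\[
I'(J,J)=g(\dot\gamma,\dot\gamma)\int\chi(\gamma)\,|\dd w(J)|^2\,\dd\tau .
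\]
The form $I$ is Fredholm, as in \cite[Lemma~4.1]{BJP}. Both forms descend to the quotient by $\R\dot\gamma$.

Let $J$ be a periodic Jacobi field with $I'(J,J)=0$. Then $J$ is parallel to $\dot\gamma$ on an interval, so it is an affine multiple of $\dot\gamma$. By periodicity it is a constant multiple. Thus, on the quotient, $I'$ is positive definite on the kernel of $I$. Splitting the quotient into this finite dimensional kernel and a closed complement, we see that $I+\delta I'$ is nondegenerate there for all small $\delta\ne0$.
\end{proof}

We will also use the semi-Riemannian bumpy metric theorem \cite{BJP2}. It states that on a compact manifold the metrics of a given index all of whose nonconstant closed geodesics, iterates included, are nondegenerate form a $C^\infty$-generic set.

\begin{teo}\label{thm:closed}
Let $M_1$ and $M_2$ be compact. Assume that each of their fundamental groups is finite or contains an undistorted infinite cyclic subgroup. Then a $C^\infty$-generic metric in $\mathcal S(M_1,M_2)$ has infinitely many geometrically distinct closed spacelike geodesics, and infinitely many geometrically distinct closed timelike geodesics.
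\end{teo}

\begin{proof}
Replacing $g$ by $-g$ and exchanging the factors, we reduce to the spacelike case. Let $n(g)$ be the number of nondegenerate prime closed spacelike geodesics of $g$, counted up to translation of the parameter. Such geodesics persist under perturbation, so the sets $\{n\ge m\}$ are open. We must show that they are dense.

Suppose that one of them is not. Then $n$ is bounded on some nonempty open set, and it is constant on the open subset $\mathcal U$ where it attains its maximum. By Lemma~\ref{lem:perturb}, no metric in $\mathcal U$ has a degenerate prime closed spacelike geodesic. So the metrics in $\mathcal U$ have a fixed finite number of prime closed spacelike geodesics. Shrinking $\mathcal U$, we may assume that these depend continuously on the metric and have actions bounded away from $0$. We may also assume that, for some constants $\epsilon,A>0$,
\begin{equation}\label{eq:sandwich}
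\epsilon|v_1|^2-A^2|v_2|^2\le g(v,v)\le A^2|v_1|^2-\epsilon|v_2|^2\qquad\text{for all }g\in\mathcal U .
\end{equation}

If $\pi_1(M_i)$ is finite, we replace $M_i$ by its universal covering and lift the metrics of $\mathcal U$. Then Lemma~\ref{lem:growth} applies to both factors. The action of a $k$-th iterate is multiplied by $k^2$, and a closed geodesic has boundedly many lifts. Hence there is a constant $C_1$ with the following property:
\begin{itemize}
\item[$(*)$] for $g\in\mathcal U$ and $\lambda\ge1$, the closed geodesics with action in $[1,\lambda]$ form at most $C_1\sqrt\lambda$ circles of translates.
\end{itemize}
We will contradict $(*)$ by constructing a linking whose rank is of order $\lambda$.

Choose $\delta>0$ with $A^2\delta^2=\epsilon/4$. We cannot have $\beta_1(2L)-\beta_1(L)=o(L)$, since this would imply $\beta_1(L)=o(L)$. Therefore there are $\kappa>0$ and arbitrarily large $L$ such that
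\[
b:=\big(\beta_1(2L)-\beta_1(L)\big)\,\beta_2(\delta L)\ge\kappa L^2 .
\]
Put $\lambda_-=1$ and $\lambda_+=2A^2L^2+1$. Fix one such $L$, so large that $b>2C_1\sqrt{\lambda_+}$ and $\epsilon L^2/8\ge3$.

Choose a bumpy metric $g\in\mathcal U$ and a Riemannian metric $h$, and put $g_s=g+sh$. If $h$ is small enough, then for all $s\in[0,1]$ the metric $g_s$ lies in $\mathcal U$, and its finitely many circles of closed geodesics with action in $[\lambda_-,\lambda_+]$ are nondegenerate.

Choose $\beta_1(2L)-\beta_1(L)$ homogeneous classes $a_i\in H_*(\Lambda_1)$ that are carried by $2L$-Lipschitz loops and are independent modulo the classes carried by $L$-Lipschitz loops. Choose dual cohomology classes $\alpha_i$ that vanish on the latter classes. Choose $\beta_2(\delta L)$ independent homogeneous classes $a'_j\in H_*(\Lambda_2)$ carried by $\delta L$-Lipschitz loops, with dual classes $\alpha'_j$.

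We now use the periodic model $X_N$, with $N$ even. Define $e_1$, $e_2$, $D_1$, $D_2$ and $\Phi_\pm=\Phi^0_\pm$ as in the proof of Theorem~\ref{thm:main}, with closed sequences in place of sequences with fixed ends. By \eqref{eq:sandwich} and Lemma~\ref{lem:model}(d),
\begin{equation}\label{eq:estclosed}
\begin{aligned}
f_{N,1}\circ\Phi_-&\le2A^2L^2-\epsilon\,e_2+o(1),\\
f_{N,0}\circ\Phi_+&\ge\epsilon\,e_1-\epsilon L^2/8-o(1).
\end{aligned}
\end{equation}
Let $r\in[L^2/4,L^2/2]$ be a regular value of $e_1$. The broken geodesics in $\{e_1\le r\}$ have length at most $L$. Reparameterizing them proportionally to arc length, we see that the classes $\alpha_i$ vanish on this set. By duality, $\alpha_i^\vee$ comes from $H_*(D'_1,\partial D_1)$, where $D_1'=D_1\cap\{e_1\ge r\}$. Put
\[
Z=\Phi_+(D_1'\times K_2),\qquad Z'=\Phi_+(\partial D_1\times K_2),
\]
and define $u_{ij}$ and $\zeta_{ij}$ as before, for all pairs $(i,j)$. By \eqref{eq:estclosed} we have $f_{N,0}\ge\epsilon L^2/8-o(1)\ge\lambda_-+1$ on $Z$. The other conditions on the levels hold if $R$ is large. By \eqref{eq:int}, the intersection matrix is diagonal with entries $\pm1$. So, for all large even $N$, we have a linking of rank $b$ between $\lambda_-$ and $\lambda_+$.

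Apply Proposition~\ref{prop:abstract} and Lemma~\ref{lem:model}(c). Each critical circle contributes at most $2$ to the sum in \eqref{eq:count}. Hence, for almost every $s$, the metric $g_s$ has at least $b/2>C_1\sqrt{\lambda_+}$ circles of closed geodesics with action in $[1,\lambda_+]$. This contradicts $(*)$.
\end{proof}

The theorem applies, for instance, to the products $S^m\times S^n$ with $m,n\ge1$ and metrics of signature $(m,n)$. It applies also to all time periodic Lorentzian metrics on $\Sigma\times S^1$ for which the slices are spacelike and the circles are timelike, if $\Sigma$ is compact and is either simply connected or has positive first Betti number.

\section{Final remarks and open problems}\label{sec:final}

The geodesics produced in Theorem~\ref{thm:main} have action in an interval that does not depend on $s$, as long as $s$ stays in a compact set. Suppose that an a priori estimate is available, namely that for $s$ near $s_0$ the geodesics from $p$ to $q$ with bounded action have uniformly bounded speed. Then one can let $s\to s_0$, and the conclusions hold at $s_0$ itself. This is the role played by the conditions on the derivatives of the metric in the earlier literature. Example~\ref{ex:one} shows that such an estimate can fail.

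We have proved only lower bounds for the number of geodesics of each index. It is natural to expect that the full Morse relations, and perhaps a Morse complex as in \cite{AM}, exist for generic metrics of saddle type. This would require showing that the geodesics that are not accounted for by homology cancel in pairs, with no contribution from curves that escape to infinity.

Our argument does not control the null set of exceptional pairs of points. We do not know whether a generic metric of saddle type is geodesically connected, nor whether there is a compact version of Example~\ref{ex:one}. We also do not know whether the conclusion of Theorem~\ref{thm:closed} holds for every metric in $\mathcal S(M_1,M_2)$.

Finally, the product structure was used only to construct the linking. Proposition~\ref{prop:abstract} and Lemma~\ref{lem:model} apply to any increasing family of semi-Riemannian metrics. In view of the examples of \cite{ABZ}, the main remaining question is whether every compact semi-Riemannian manifold acquires a closed geodesic after a $C^\infty$-small perturbation of its metric. By Proposition~\ref{prop:abstract}, it would be enough to find linkings in the periodic model between two fixed positive levels, or between two fixed negative levels, for infinitely many $N$.

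\end{document}
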